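\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\rhob}{\overline{\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ur}{\mathrm{ur}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
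\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title{Trianguline Galois representations that are not odd}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that oddness does not follow from the other hypotheses of the
overconvergent Fontaine--Mazur conjecture, even for representations with open
projective image. There are counterexamples of dimension $2$ over every totally
real field other than $\QQ$, and of dimension $n$ over $\QQ$ for every signature
$(a,b)$ of complex conjugation with $1<(a-b)^2\leq n$. We also construct
conjugate self-dual Hida families over imaginary quadratic fields which contain
Galois-invariant subfamilies of arbitrarily large dimension, but no
Galois-invariant classical point.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

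Let $F$ be a number field and let $G_F$ be its absolute Galois group. A continuous
representation $\rho:G_F\to\GL_n(\Qpbar)$ is \emph{odd} if
$|\tr\rho(c_v)|\leq 1$ for every real place $v$, where $c_v$ is a complex
conjugation at $v$. The representations attached to regular algebraic cusp forms
over totally real fields are odd, by work of Taylor \cite{Tay12}, Ta\"ibi
\cite{Tai16} and Caraiani and Le Hung \cite{CLH16}. The Fontaine--Mazur conjecture
predicts that oddness is automatic for an irreducible, finitely ramified
representation which is de Rham with distinct Hodge--Tate weights. Calegari
\cite{Cal11,Cal12} proved this prediction in dimension $2$, under hypotheses on
the residual representation.

In the overconvergent form of the conjecture, due to Kisin \cite{Kis03}, Emerton
\cite{Eme11} and Hansen \cite{Han17}, the de Rham condition is replaced by
Colmez's trianguline condition \cite{Col08}, and oddness is a separate
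hypothesis. It is also a hypothesis in the construction of global trianguline
lifts by Fakhruddin, Khare and Patrikis \cite{FKP22}. In view of Calegari's
theorem, one can ask whether it is redundant here as well. Artin representations,
and representations built from them, have to be excluded, and we do so by
requiring the image to be as large as possible.

We show that the answer is no. Let us say that $\rho$ is \emph{nearly ordinary}
if its restriction to each decomposition group above $p$ has image in a Borel
subgroup. Such a representation is trianguline, and this is all that we need to
know about trianguline representations. Let $r_2$ be the number of complex places
of $F$.

\begin{theoA}
Let $n\geq2$. For each real place $v$ of $F$, let $t_v$ be an integer with
$0\leq t_v\leq n$ and $t_v\equiv n\bmod 2$. Suppose that
\[ \delta_0=(n-1)r_2+\sum_{v\ \mathrm{real}}\frac{n-t_v^2}{2}\geq0. \]
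For every large enough prime $p\equiv1\bmod 20n$, there is a finitely ramified,
nearly ordinary representation $\rho:G_F\to\GL_n(\Qpbar)$ such that
\begin{enumerate}
\item $|\tr\rho(c_v)|=t_v$ for every real place $v$;
\item the projective image of $\rho$ is an open subgroup of $\PGL_n(\Zp)$.
\end{enumerate}
If $\Sigma$ is a set of places above $p$ with
$(n-1)\sum_{v\in\Sigma}[F_v:\Qp]\leq\delta_0$, one can also require $\rho$ to be
de Rham with distinct Hodge--Tate weights at the places of $\Sigma$.
\end{theoA}

Over $\QQ$, every signature $(a,b)$ with $(a-b)^2\leq n$ therefore occurs, and the
first one that is not odd is $(3,1)$. If $F$ is totally real and $n=2$, then
$\rho$ can be even at up to half of the real places. If moreover $F\neq\QQ$ and
$p$ splits completely in $F$, then $\rho$ can be even at one real place and de
Rham with distinct weights at all but two of the places above $p$.

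The same phenomenon occurs for self-dual representations.

\begin{theoB}
Let $n\geq5$ and $t\geq1$ be odd integers with $t^2\leq2n-1$. For every large
enough prime $p\equiv1\bmod20n$, there is a finitely ramified, nearly ordinary
representation $\rho:G_\QQ\to\SO_n(\Zp)$ with open image and $|\tr\rho(c)|=t$.
\end{theoB}

When $t\geq3$, these representations have the wrong parity to come from $\GL_n$
over $\QQ$. They nevertheless become $p$-adically automorphic over suitable
imaginary quadratic fields. The precise meaning of ``Hida family'' in the next
statement is given in \S\ref{hida}.

\begin{theoC}
Keep the notation of Theorem B and suppose that $t\geq3$. For infinitely many
imaginary quadratic fields $K$, there is a conjugate self-dual Hida family for
$\GL_n$ over $K$ such that
\begin{enumerate}
\item it contains a smooth subfamily of dimension $(2n-1-t^2)/4$, passing through
$\rho|_{G_K}$, all of whose points are invariant under $\Gal(K/\QQ)$;
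\item none of its classical points is invariant under $\Gal(K/\QQ)$.
\end{enumerate}
\end{theoC}

Thus the theorem of Arthur and Clozel, that a Galois-invariant cusp form is a base
change, does not extend to the non-classical points of these families. This
contrasts with the cases in which the image of a $p$-adic transfer is
characterized by Galois representations, such as the symmetric cube \cite{Con19}.

The proofs of Theorems A and B use Ramakrishna's lifting method
\cite{Ram99,Ram02}, in the form given to it by Taylor \cite{Tay03} and, for
reductive groups, by Patrikis \cite{Pat16}. The number $\delta_0$ is the usual
expected dimension of a nearly ordinary deformation space (see \cite{Til96} and
\cite{CM09}). The point is that it remains non-negative for a range of signatures,
whereas for de Rham deformations only the odd ones survive. As in the work of Tang
\cite{Tan19}, we start from residual representations with small image, for which
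complex conjugation is easy to prescribe. A single auxiliary place then forces
every lift to have open image. Theorem C is deduced from the automorphy lifting
theorems of \cite{BLGGT}, the ordinary ones being due to Geraghty and Thorne.

Two questions are left open. We do not prove that the inequality $\delta_0\geq0$ is
necessary. In particular, we do not decide whether there is an even trianguline
representation of $G_\QQ$ of dimension $2$ with large image, a case in which
$\delta_0=-1$.

\section{Local deformation conditions}\label{local}

We first recall, with proofs, the local conditions that we use. In this section
and the next, $G$ is one of the adjoint groups $\PGL_n$ or $\SO_n$ over $\Zp$. In
the second case, $n$ is odd and the quadratic form is $\sum x_a^2$. We assume that
$p>n+1$ and that $p$ is unramified in $F$.

Fix a split maximal torus $T$ and a basis $\Delta$ of the roots. Let $B=TU$ be the
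corresponding Borel subgroup and let $U^-$ be the opposite of $U$. We write $\fg$,
$\ft$ and $\fu$ for the Lie algebras of $G$, $T$ and $U$ over $\Fp$. We view $\fg$
as a space of matrices of trace zero, on which $\langle X,Y\rangle=\tr(XY)$ is a
perfect pairing. If $\beta$ is a root, $E_\beta$ denotes a root vector and
$H_\beta$ the coroot. Fix also an element $g\in T(\Zp)$, of finite order prime to
$p$, which is \emph{regular}: $\beta(g)\not\equiv1\bmod p$ for every root $\beta$.

The letter $A$ denotes a complete noetherian local $\Zp$-algebra with residue field
$\Fp$, and $\widehat H(A)$ is the kernel of $H(A)\to H(\Fp)$. If $v$ is a finite
place of $F$, then $G_v$ and $I_v$ are its decomposition and inertia groups, $q_v$
is its norm and $\phi\in G_v$ is an arithmetic Frobenius. The cyclotomic character
is $\eps$, and $h^i$ stands for $\dim H^i$.

\begin{defi}
Let $\rhob_v:G_v\to G(\Fp)$ be a representation. A \emph{smooth condition of
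excess $e$} is a set of lifts of $\rhob_v$, stable under conjugation by
$\widehat G$, and represented by a quotient of the universal lifting ring which is
a power series ring over $\Zp$ in $\dim G+e$ variables.
\end{defi}

The tangent space of such a condition contains the coboundaries. It therefore
defines a subspace $L_v\subset H^1(G_v,\fg)$ of dimension $h^0(G_v,\fg)+e$.

\begin{prop}\label{minimal}
If $v\nmid p$ and the image of $\rhob_v$ has order prime to $p$, then the lifts
which are trivial on the kernel of $\rhob_v|_{I_v}$ form a smooth condition of
excess $0$.
\end{prop}

\begin{proof}
These are all the lifts of a representation of an extension of $\widehat{\ZZ}$ by a
finite group of order prime to $p$. For such a group, $h^2=0$ and $h^1=h^0$.
\end{proof}

In the rest of this section, $\rhob_v$ is unramified and
$\rhob_v(\phi)=g\bmod p$. A lift $\rho$ is \emph{normalized} if
$\rho(\phi)\in T(A)$.

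\begin{lemm}\label{normal}
Every lift of $\rhob_v$ can be written in a unique way as $s\rho_0s^{-1}$, with
$\rho_0$ normalized and $s\in\widehat U^-(A)\widehat U(A)$. The lift has values in
$B$ if and only if $s\in\widehat U(A)$ and $\rho_0$ has values in $B$. The
centralizer of $g$ in $\widehat G(A)$ is $\widehat T(A)$.
\end{lemm}

\begin{proof}
Since $g$ is regular, the map $(s,x)\mapsto sxs^{-1}$ from
$\widehat U^-\widehat U\times g\widehat T$ to $g\widehat G$ is bijective on tangent
spaces, so it is an isomorphism of formal schemes. The same holds for
$\widehat U\times g\widehat T\to g\widehat B$. The last assertion follows from the
decomposition $\widehat G=\widehat U^-\widehat U\widehat T$.
\end{proof}

Consequently, a closed condition on normalized lifts which is stable under
$\widehat T$ defines a closed condition on all lifts which is stable under
$\widehat G$.

If $v\mid p$, we say that a lift is \emph{of Borel type} if it is
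$\widehat G$-conjugate to a lift with values in $B$. Let $\lambda$ be a cocharacter
of $T$ divisible by $p-1$. The lift has \emph{weight $\lambda$} if in addition the
resulting map $G_v\to B\to T$ agrees with $\lambda\circ\eps$ on $I_v$.

\begin{prop}\label{ordinary}
Let $v\mid p$ and $d_v=[F_v:\Qp]$. The lifts of Borel type form a smooth condition
of excess $d_v\dim B$, and those of weight $\lambda$ form a smooth condition of
excess $d_v\dim U$.
\end{prop}

\begin{proof}
The character $\eps\bmod p$ is ramified at $v$, while $\rhob_v$ is not. By local
duality, $H^2(G_v,\ft)=H^2(G_v,\fu)=0$. The lifts with values in $T$ thus form a
formally smooth functor of relative dimension $(1+d_v)\dim T$. Those which agree
with $\lambda\circ\eps$ on $I_v$ are the unramified twists of one of them, and form
a formally smooth functor of relative dimension $\dim T$. The map from lifts with
values in $B$ to lifts with values in $T$ is formally smooth, of relative dimension
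$\dim Z^1(G_v,\fu)=(1+d_v)\dim U$. Finally, by Lemma \ref{normal}, the lifts of
Borel type form a closed subfunctor, isomorphic to the product of $\widehat U^-$
and the functor of lifts with values in $B$. It remains to add the dimensions.
\end{proof}

Suppose now that $v\nmid p$. The lifts of $\rhob_v$ factor through a group generated
by $\phi$ and by a generator $\tau$ of the maximal pro-$p$ quotient of $I_v$, with
the relation $\phi\tau\phi^{-1}=\tau^{q_v}$. Let $\Theta\subset\Delta$ be such that
$\beta(g)\equiv q_v\bmod p$ for all $\beta\in\Theta$. A lift is \emph{of type
$\Theta$} if its normalization $\rho_0$ satisfies
\[ \beta(\rho_0(\phi))=q_v\ \text{ for all }\beta\in\Theta,\qquad
\rho_0(\tau)=\exp\Bigl(\sum_{\beta\in\Theta}x_\beta E_\beta\Bigr)\ \text{ with }
x_\beta\in\mathfrak{m}_A. \]
The exponential makes sense because $p>n$.

\begin{prop}\label{rama}
The lifts of type $\Theta$ form a smooth condition of excess $0$. If
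$\Theta=\{\alpha\}$, then
\begin{enumerate}
\item $L_v\cap H^1_{\ur}(G_v,\fg)$ is the hyperplane of $H^1_{\ur}(G_v,\fg)$ defined
by $\langle H_\alpha,\psi(\phi)\rangle=0$;
\item every $\xi\in L_v^\perp\cap H^1_{\ur}(G_v,\fg(1))$ satisfies
$\langle E_\alpha,\xi(\phi)\rangle=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The displayed conditions imply the relation between $\phi$ and $\tau$. Since
$\Delta$ is a basis of the character group of $T$, the element $\rho_0(\phi)$
depends freely on $\dim T-|\Theta|$ parameters. The element $\rho_0(\tau)$ depends
freely on $|\Theta|$ parameters, and the first assertion follows from Lemma
\ref{normal}.

If $\Theta=\{\alpha\}$, then $L_v$ is spanned by the unramified classes sending
$\phi$ to $\ker(d\alpha)\subset\ft$ and by a ramified class $e_\alpha$ sending $\tau$
to $E_\alpha$. We have $H^1_{\ur}(G_v,\fg)=\fg/(g-1)\fg=\ft$. The linear form
$\langle H_\alpha,\cdot\rangle$ vanishes on $(g-1)\fg$, and is a nonzero multiple of
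$d\alpha$ on $\ft$. This gives (1).

The class $e_\alpha$ comes from a ramified class with values in
$\Fp E_\alpha\simeq\Fp(1)$. Its pairing with $\xi$ is the pairing of this Kummer
class with the unramified character $\langle E_\alpha,\xi\rangle:G_v\to\Fp$. By
local class field theory, it vanishes only if this character is trivial. This
gives (2).
\end{proof}

\section{Nearly ordinary lifts with open image}\label{lifts}

Let $\Gamma\subset G(\Zp)$ be a finite group of order prime to $p$ which contains
$g$. We identify it with its image in $G(\Fp)$. Let $h$ be the element of the Lie
algebra of $T(\Qp)$ such that $d\beta(h)=1$ for all $\beta\in\Delta$.

\begin{defi}\label{suitable}
The pair $(\Gamma,g)$ is \emph{suitable} if $g$ is regular and
\begin{enumerate}
\item there is a root of unity $\zeta$ such that $\beta(g)=\zeta$ for all
$\beta\in\Delta$;
\item $\fg^\Gamma=0$, and there is $\alpha\in\Delta$ such that each of $H_\alpha$ and
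$E_\alpha$ generates the $\Fp[\Gamma]$-module $\fg$;
\item the $\Gamma$-conjugates of $h$ generate the Lie algebra of $G(\Qp)$.
\end{enumerate}
\end{defi}

\begin{theo}\label{main}
Let $(\Gamma,g)$ be suitable. Let $\rhob:G_F\to\Gamma$ be surjective, and unramified
with Frobenius conjugate to $g$ at every place above $p$. Let $\Sigma$ be a set of
places above $p$ and let $\lambda$ be a cocharacter of $T$ divisible by $p-1$.
Suppose that
\[ \delta=[F:\QQ]\dim B-\sum_{v\in\Sigma}d_v\dim T-\sum_{v\mid\infty}\dim\fg^{G_v}
\geq0. \]
Then $\rhob$ has a finitely ramified lift
$\boldsymbol\rho:G_F\to G(\Zp[\![x_1,\dots,x_\delta]\!])$ such that
\begin{enumerate}
\item $\boldsymbol\rho$ is of Borel type at the places above $p$, and of weight
$\lambda$ at those of $\Sigma$;
\item the tangent map $\Fp^\delta\to H^1(G_F,\fg)$ is injective;
\item every specialization $G_F\to G(\Zp)$ of $\boldsymbol\rho$ has open image.
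\end{enumerate}
\end{theo}

\begin{proof}
Let $M$ be the compositum of $F(\mu_p)$ and the field cut out by $\rhob$. The first
field is totally ramified of degree $p-1$ above $p$, and the second is unramified
there, so that $\Gal(M/F)=\Gamma\times\Fp^\times$. In particular,
$H^0(G_F,\fg(1))=0$. Whenever the Frobenius at a place is conjugate to $g$, we
choose the decomposition group so that it is equal to $g$.

Choose a place $v_0$, unramified in $M$, with Frobenius $(g,\zeta)$. Let $S$ consist
of $v_0$, the places above $p$ and the finite places where $\rhob$ ramifies. At
$v_0$ we impose the condition of type $\Delta$. Above $p$ we impose the conditions
in (1), and at the other places of $S$ that of Proposition \ref{minimal}.

Let $H^1_L\subset H^1(G_F,\fg)$ and $H^1_{L^\perp}\subset H^1(G_F,\fg(1))$ be the
Selmer group and the dual Selmer group defined by the spaces $L_v$ for $v\in S$ and
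by the unramified conditions elsewhere. The Greenberg--Wiles formula
\cite[8.7.9]{NSW} reads
\begin{equation}\label{wiles}
h^1_L-h^1_{L^\perp}=\sum_{v\in S}\bigl(\dim L_v-h^0(G_v,\fg)\bigr)
-\sum_{v\mid\infty}\dim\fg^{G_v}.
\end{equation}
By \S\ref{local}, the right hand side is $\delta$. It does not change if we add
places to $S$ with conditions of excess $0$. Let us show that we can make
$H^1_{L^\perp}$ vanish in this way.

Suppose that $\xi\in H^1_{L^\perp}$ is nonzero. Since $\delta\geq0$, there is also a
nonzero $\psi\in H^1_L$. As $[M:F]$ is prime to $p$, the restrictions of $\psi$ and
$\xi$ to $G_M$ are homomorphisms onto nonzero submodules $W\subset\fg$ and
$W'\subset\fg(1)$. The group $\Fp^\times$ acts on $W$ and $W'$ by different
characters, so that $(\psi,\xi):G_M\to W\times W'$ is surjective. By (2) of
Definition \ref{suitable}, $H_\alpha$ is not orthogonal to $W$ and $E_\alpha$ is not
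orthogonal to $W'$.

Fix cocycles representing $\psi$ and $\xi$, and take $\sigma\in G_F$ above
$(g,\zeta)$. Replacing $\sigma$ by $m\sigma$ with $m\in G_M$ adds
$(\psi(m),\xi(m))$ to $(\psi(\sigma),\xi(\sigma))$. We can therefore assume that
\[ \langle H_\alpha,\psi(\sigma)\rangle\neq0\quad\text{and}\quad
\langle E_\alpha,\xi(\sigma)\rangle\neq0. \]
By Chebotarev's theorem, there is a place $v\notin S$ whose Frobenius agrees with
$\sigma$ on the finite Galois extension of $F$ cut out by $M$, $\psi$ and $\xi$. We add
$v$ to $S$, with the condition of type $\{\alpha\}$.

To see the effect of this, first replace the unramified condition at $v$ by the
hyperplane $L_v\cap H^1_{\ur}$. By (1) of Proposition \ref{rama}, this removes
$\psi$, so the dimension of the Selmer group drops by one. The right hand side of
\eqref{wiles} also drops by one. The dual Selmer group, which can only grow, is
therefore unchanged. Now enlarge the condition at $v$ to $L_v$. The new dual Selmer
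group is contained in the old one, and by (2) of Proposition \ref{rama} it does not
contain $\xi$.

After finitely many steps, $H^1_{L^\perp}=0$ and $h^1_L=\delta$. Since
$\fg^\Gamma=0$, the deformations of $\rhob$ which are unramified outside $S$ and
satisfy our conditions have a universal ring, with tangent space $H^1_L$. By the
Poitou--Tate sequence, the first of the maps
\[ H^1(G_{F,S},\fg)\to\bigoplus_{v\in S}H^1(G_v,\fg)/L_v,\qquad
H^2(G_{F,S},\fg)\to\bigoplus_{v\in S}H^2(G_v,\fg) \]
is surjective and the second is injective. Consider such a deformation and a small
extension of its coefficient ring. The local conditions are smooth, so the
deformation lifts locally at each place of $S$. It lifts globally by injectivity of
the second map. By surjectivity of the first, the lift can be corrected so as to
satisfy the local conditions. The universal ring is thus
$\Zp[\![x_1,\dots,x_\delta]\!]$, which proves (1) and (2). Assertion (3) follows from
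the condition at $v_0$ and Lemma \ref{open} below.
\end{proof}

\begin{lemm}\label{open}
Let $(\Gamma,g)$ be suitable and let $\Pi$ be a closed subgroup of $G(\Zp)$ whose
reduction is $\Gamma$. Suppose that $\Pi$ contains a $\widehat G(\Zp)$-conjugate of
an element $x\in g\widehat T(\Zp)$ such that $\beta(x)=q$ for all $\beta\in\Delta$,
where $q>1$ is an integer. Then $\Pi$ is open.
\end{lemm}

\begin{proof}
By the Schur--Zassenhaus theorem, $\Pi\to\Gamma$ has a section, and its image is
conjugate to $\Gamma$ under $\widehat G(\Zp)$. We can therefore assume that
$\Gamma\subset\Pi$.

We have $x=g\exp(\log_p(q)h)$, as one checks on the simple roots. Let
$s\in\widehat G(\Zp)$ be such that $sxs^{-1}\in\Pi$. Its prime-to-$p$ part
$sgs^{-1}$ belongs to $\Pi$ and has the same reduction as $g$. By
Schur--Zassenhaus again, there is $u\in\Pi\cap\widehat G(\Zp)$ such that $us$
commutes with $g$. By Lemma \ref{normal}, $us\in T(\Zp)$, and so
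$x=(us)x(us)^{-1}\in\Pi$. Since $\log_p(q)\neq0$, the Lie algebra of $\Pi$ contains
$h$. It is stable under $\Gamma$, and we conclude by (3) of Definition
\ref{suitable}.
\end{proof}

\section{Finite subgroups and residual representations}\label{finite}

We now give the pairs to which Theorem \ref{main} will be applied.
\begin{itemize}
\item[(a)] $G=\PGL_2$, the group $\Gamma=S_4$ is the octahedral group, and $g$ is the
class of $\mathrm{diag}(1,-1)$.
\item[(b)] $G=\PGL_3$, the group $\Gamma=A_5$ is the icosahedral group in $\SO_3$, and
$g$ has order $3$.
\item[(c)] $G=\PGL_n$ with $n\geq4$, the group $\Gamma=S_{n+1}$ acts on the space $V$
of vectors of length $n+1$ and sum zero, and $g$ permutes the first $n$ coordinates
cyclically.
\item[(d)] $G=\SO_n$ with $n\geq5$ odd, $g$ permutes the coordinates cyclically, and
$\Gamma=D\rtimes\langle g\rangle$, where $D$ is the group of diagonal matrices in
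$\SO_n$.
\end{itemize}

Let $\zeta$ be a primitive $n$-th root of unity. In each case, $g$ has a basis of
eigenvectors $v_j$, indexed by $j\in\ZZ/n\ZZ$, with eigenvalues $\zeta^j$. Let $P_j$
be the projector on the $j$-th eigenline. We take for $T$ the torus of $G$ which is
diagonal in this basis, and write $e_j$ for the weight of $v_j$. We take for
$\Delta$ the set of the $e_{j+1}-e_j$, where $0\leq j\leq n-2$ in cases (a), (b)
and (c), and $0\leq j\leq(n-3)/2$ in case (d). In all cases, $\alpha=e_1-e_0$. These
data are defined over $\QQ(\mu_{20n})$, and hence over $\Zp$ if $p\equiv1\bmod20n$
is large enough.

\begin{prop}\label{pairs}
If $p\equiv1\bmod20n$ is large enough, these pairs $(\Gamma,g)$ are suitable.
\end{prop}

\begin{proof}
The element $g$ is regular and (1) holds by construction. It is enough to check (2)
in characteristic $0$, since it then holds modulo all but finitely many primes. So
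in this proof $\fg$ is taken in characteristic $0$, and for $\PGL_n$ we view it as
the space of matrices modulo scalars. In case (a), $\fg$ is a nontrivial irreducible
representation of $\Gamma$, which gives (2) and (3).

In cases (b) and (c), $\Gamma$ preserves a quadratic form, and the corresponding
transposition sends $P_j$ to $P_{-j}$. We have
\[ E_\alpha=v_1v_0^{\mathsf T},\qquad H_\alpha=P_1-P_0,\qquad
h=\sum_{j=0}^{n-1}jP_j. \]
None of these three matrices is symmetric, and none has a scalar symmetric part.
For example, $h+h^{\mathsf T}=n(1-P_0)$. Write
$\fg=\mathfrak{so}_n\oplus\mathfrak{s}$, where $\mathfrak{s}$ is the space of
symmetric matrices modulo scalars. In case (b), the two summands are irreducible
under $\Gamma$, of dimensions $3$ and $5$. In case (c), $\mathfrak{so}_n=\Lambda^2V$ is
irreducible and $\mathfrak{s}\simeq V\oplus V'$, where $V'$ is the irreducible
representation attached to the partition $(n-1,2)$. In both cases $\fg$ is
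multiplicity free and $\fg^\Gamma=0$.

The Lie algebra generated by the conjugates of $h$ therefore contains
$\mathfrak{so}_n$ and a nonzero element of $\mathfrak{s}$. Since $\mathfrak{s}$ is
irreducible under $\mathfrak{so}_n$, this proves (3). For (2), we must see that
$E_\alpha$ and $H_\alpha$ have a nonzero image in each irreducible quotient of $\fg$.
This has been done in case (b), and for the quotient $\Lambda^2V$ in case (c).

To finish case (c), view endomorphisms of $V$ as matrices $X$ of size $n+1$ whose rows
and columns sum to zero. We can take
\[ v_0=(1,\dots,1,-n),\qquad v_j=(\zeta^j,\zeta^{2j},\dots,\zeta^{nj},0)\quad
(j\neq0), \]
so that $P_0=v_0v_0^{\mathsf T}/(n^2+n)$ and $P_1=v_1v_{-1}^{\mathsf T}/n$. The map
$\fg\to V$ sends $X$ to its diagonal modulo constants. The diagonals of $E_\alpha$ and
$H_\alpha$ are $v_1$ and $v_0/(n+1)$, which are not constant.

The space $V'$ is the quotient of the space of functions on pairs $\{a,b\}$ by the
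functions of the form $y_a+y_b$. The map $\fg\to V'$ sends $X$ to the function
$s_{ab}=X_{ab}+X_{ba}$. The image is nonzero as soon as
$s_{ab}+s_{cd}-s_{ac}-s_{bd}\neq0$ for some distinct $a,b,c,d$. For $E_\alpha$ and
$(a,b,c,d)=(1,2,3,n+1)$, this expression is $(n+1)(\zeta^2-\zeta^3)$. For $H_\alpha$
and $(a,b,c,d)=(1,2,3,4)$, it is
$2(\zeta+\zeta^{-1}-\zeta^2-\zeta^{-2})/n$. Both are nonzero since $n\geq4$.

In case (d), $\fg$ is the space of antisymmetric matrices. Since $n$ is odd, $D$ acts
on the entries above the diagonal by distinct nontrivial characters. Hence
$\fg^\Gamma=0$, and $\fg$ is generated as a $D$-module by any element whose
off-diagonal entries are all nonzero. Take $v_j=(\zeta^{aj})_a$ and write $n=2m+1$.
Then
\[ E_\alpha=v_1v_0^{\mathsf T}-v_0v_1^{\mathsf T},\qquad H_\alpha=2(P_1-P_{-1}),
\qquad h=\sum_{j=-m}^mjP_j. \]
If $a\neq b$ and $z=\zeta^{a-b}$, their entries of index $(a,b)$ are
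$\zeta^a-\zeta^b$, $2(z-z^{-1})/n$ and $z^{-m}/(z-1)$. They are nonzero, which proves
(2) and (3).
\end{proof}

\begin{prop}\label{residual}
In cases {\rm(a)}, {\rm(b)} and {\rm(c)}, choose $\gamma_v\in\Gamma$ with
$\gamma_v^2=1$ for each real place $v$ of $F$. There is a surjection
$\rhob:G_F\to\Gamma$, unramified with Frobenius conjugate to $g$ at the places above
$p$, such that $\rhob(c_v)$ is conjugate to $\gamma_v$.

In case {\rm(d)}, let $t$ be odd with $1\leq t\leq n$. There is a surjection
$\rhob:G_\QQ\to\Gamma$, unramified with Frobenius $g$ at $p$, with
$|\tr\rhob(c)|=t$, and which is induced from a quadratic character of a totally real
cyclic field $L$ of degree $n$.
\end{prop}

\begin{proof}
In the first three cases, $\Gamma$ is $S_N$ or $A_N$. It acts freely on the complement
$X$ of the diagonals in the affine space of dimension $N$. The variety $X/\Gamma$ is
rational over $\QQ$; for $A_5$, this is a theorem of Maeda \cite{Mae89}. It therefore
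satisfies weak approximation. By Hilbert's Theorem 90, every $\Gamma$-torsor over $F_v$
is a fibre of $X\to X/\Gamma$, and the class of the fibre is locally constant on
$(X/\Gamma)(F_v)$. We can thus prescribe a homomorphism $G_F\to\Gamma$, up to
conjugacy, at any finite set of places. We do so at the places in the statement, and
at further places so that the image meets every conjugacy class. A subgroup which
meets every conjugacy class is the whole group.

In case (d), the Grunwald--Wang theorem gives a cyclic field $L$ of degree $n$ in which
$p$ is inert. It is totally real because $n$ is odd. Let $\ell$ be an odd prime which
splits completely in $L$. Choose $y\in L^\times$ which is a square at $p$, is negative
at exactly $(n-t)/2$ real places, has valuation $1$ at one place above $\ell$ and is a
unit at the other places above $\ell$. Let $\eta$ be the character of $L(\sqrt y)/L$
and let $\sigma=\Ind_L^\QQ\eta$.

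Take as a basis the translates of a vector of $\eta$ by the powers of a Frobenius at
$p$, suitably ordered. Then $\sigma$ has values in
$\{\pm1\}^n\rtimes\langle g\rangle$, and this Frobenius acts by $g$. Inertia at $\ell$
changes a single sign, so $\sigma$ is surjective, and $\tr\sigma(c)=t$. The
representation $\rhob=\sigma\otimes\det\sigma$ has the required properties.
\end{proof}

\section{Trianguline representations that are not odd}\label{notodd}

\begin{proof}[Proof of Theorem A]
We use the pair (a), (b) or (c), according to the value of $n$. If $t_v=n$, take
$\gamma_v=1$. Otherwise, take for $\gamma_v$ any element of order $2$ in cases (a) and
(b), and a product of $(n-t_v)/2$ disjoint transpositions in case (c). Let $\rhob$ be
given by Proposition \ref{residual}. Let $\lambda$ act on $v_j$ with exponent
$\lambda_j$, where $\lambda_0<\dots<\lambda_{n-1}$ are multiples of $p-1$ with sum zero.

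We have $\dim B=n(n+1)/2-1$. The dimension of $\fg^{G_v}$ is $(n^2+t_v^2)/2-1$ if $v$ is
real and $n^2-1$ if $v$ is complex. Hence
\[ \delta=\delta_0-(n-1)\sum_{v\in\Sigma}d_v\geq0. \]
By Proposition \ref{pairs} and Theorem \ref{main}, there is a finitely ramified lift
$\rho':G_F\to\PGL_n(\Zp)$ of $\rhob$, with open image, of Borel type above $p$ and of
weight $\lambda$ at the places of $\Sigma$.

It remains to lift $\rho'$ to $\GL_n$. The representation
$G_F\to\Gamma\subset\PGL_n(\Zp)$ has a lift $\sigma:G_F\to\GL_n(\Qpbar)$ with finite
image. This is clear if $n\geq3$, and is Tate's theorem \cite[\S6]{Ser77} if $n=2$. Since
$p\nmid n$, the map $\widehat{\mathrm{SL}}_n(\Zp)\to\widehat{\PGL}_n(\Zp)$ is an
isomorphism. There is thus a unique cocycle $u:G_F\to\widehat{\mathrm{SL}}_n(\Zp)$ such
that $\rho=u\sigma$ lifts $\rho'$.

The representation $\rho$ is finitely ramified and nearly ordinary. As $p$ is odd,
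$\rho(c_v)$ is conjugate to $\sigma(c_v)$, whose trace is $\pm t_v$. If $v\in\Sigma$,
the diagonal characters of $\rho|_{G_v}$, from the subrepresentation to the quotient,
agree with $\eps^{\lambda_{n-1}},\dots,\eps^{\lambda_0}$ on an open subgroup of $I_v$.
The exponents are strictly decreasing, so $\rho|_{G_v}$ is ordinary over a finite
extension of $F_v$, and hence de Rham with distinct weights.
\end{proof}

\begin{proof}[Proof of Theorem B]
We use the pair (d), the representation $\rhob$ of Proposition \ref{residual}, and
$\Sigma=\emptyset$. If $\rhob(c)$ has signature $(a,b)$, then
$\fg^c=\mathfrak{so}_a\times\mathfrak{so}_b$ has dimension $(n^2+t^2-2n)/4$. Since
$\dim B=(n^2-1)/4$, we find
\[ \delta=\frac{2n-1-t^2}{4}\geq0. \]
Theorem \ref{main} gives a family
$\boldsymbol\rho:G_\QQ\to\SO_n(\Zp[\![x_1,\dots,x_\delta]\!])$, and we can take for $\rho$
any of its specializations with values in $\Zp$.
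\end{proof}

\section{Galois-invariant points of Hida families}\label{hida}

\subsection{Review of ordinary automorphic representations}
Let $K$ be an imaginary quadratic field, with quadratic character $\omega_K$. Suppose
that $n$ is odd and that $p>2(n+1)$. Let $S$ be a finite set of primes, containing $p$,
which all split in $K$, and choose a place of $K$ above each of them. We identify its
decomposition group with that of the prime below. Fix an isomorphism between $\Qpbar$
and $\mathbf{C}$. We call \emph{polarized} a regular algebraic, cuspidal, essentially
conjugate self-dual representation $\pi$ of $\GL_n$ over $K$ whose Galois representation
satisfies $r(\pi)^c\simeq r(\pi)^\vee$.

Recall from \cite[\S2.1]{CHT08} the group
$\mathcal{G}_n=(\GL_n\times\GL_1)\rtimes\{1,\jmath\}$, where
$\jmath(x,\mu)\jmath^{-1}=(\mu(x^{\mathsf T})^{-1},\mu)$. Its multiplier sends $(x,\mu)$
to $\mu$ and $\jmath$ to $-1$. Let $\overline r:G_\QQ\to\mathcal{G}_n(\Fp)$ be a
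homomorphism with multiplier $\omega_K$, such that the inverse image of
$\GL_n\times\GL_1$ is $G_K$. We assume that $\overline r|_{G_K}$ is unramified outside $S$
and is absolutely irreducible on $G_{K(\mu_p)}$. By a deformation of $\overline r$, we
always mean one with multiplier $\omega_K$ whose restriction to $G_K$ is unramified
outside $S$. The coefficient ring $\OO$ is the ring of integers of a large enough finite
extension of $\Qp$. We use the following special cases of Theorems 4.4.1, 2.4.2 and
2.4.1 of \cite{BLGGT}.

\begin{theo}\label{blggt}
\leavevmode
\begin{enumerate}
\item Suppose that $\overline r|_{G_K}$ is the reduction of $r(\pi_0)$, where $\pi_0$ is
polarized and unramified above $p$, and $r(\pi_0)$ is potentially a sum of characters
at the places above $p$. Suppose also that $\overline r|_{G_p}$ lifts to a sum of
crystalline characters with distinct Hodge--Tate weights. Then $\overline r|_{G_K}$ is
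the reduction of $r(\pi_1)$, for an ordinary polarized $\pi_1$ which has these weights
and is unramified outside $S$.
\item If such a $\pi_1$ exists, the universal ring for the deformations of $\overline r$
which are semistable and ordinary at $p$, with these weights, is finite over $\OO$.
\item If such a $\pi_1$ exists, every deformation of $\overline r$ to the integers of
$\Qpbar$ which is ordinary at $p$, with distinct weights, restricts on $G_K$ to $r(\pi)$
for an ordinary polarized $\pi$.
\end{enumerate}
\end{theo}

In (2), all the local lifting rings are replaced by their reduced $p$-torsion free
quotients. In (1), the cited theorem gives a $\pi_1$ such that $r(\pi_1)|_{G_p}$ lies on
the same component of the crystalline lifting ring as the given sum of characters. This
implies that $\pi_1$ is ordinary; see \cite[\S1.4 and \S2.1]{BLGGT}.

\subsection{Invariant points and classical points}
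Let $\Lambda=\OO[\![(1+p\Zp)^n]\!]$. Through local class field theory, it carries $n$
tautological characters of $I_p$. If $k_1>\dots>k_n$ are multiples of $p-1$, let
$\mathfrak{p}_k$ be the prime of $\Lambda$ at which they become
$\eps^{k_1},\dots,\eps^{k_n}$. These primes are Zariski dense.

\begin{defi}
A \emph{conjugate self-dual Hida family} is a domain $\II$, finite and torsion free over
$\Lambda$, with a finitely ramified representation $r:G_K\to\GL_n(\II)$ such that
\begin{enumerate}
\item $r^c\simeq r^\vee$, and $r|_{G_p}$ is conjugate to an upper triangular
representation whose diagonal is given on $I_p$ by the tautological characters;
\item every specialization of $r$ at a point $\II\to\Qpbar$ above some $\mathfrak{p}_k$
is of the form $r(\pi)$, with $\pi$ ordinary and polarized.
\end{enumerate}
The points in (2) are the \emph{classical points}.
\end{defi}

The following result implies Theorem C.

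\begin{theo}\label{family}
Let $\boldsymbol\rho$ be the family constructed in the proof of Theorem B, with $t\geq3$
and $p>2(n+1)$. Let $S$ consist of $p$ and the primes where $\boldsymbol\rho$ ramifies,
and let $K$ be any imaginary quadratic field in which they all split. There is a conjugate
self-dual Hida family $(\II,r)$ and a surjection $\II\to\OO[\![x_1,\dots,x_\delta]\!]$
which takes $r$ to $\boldsymbol\rho|_{G_K}$. No classical point of this family is
invariant under $\Gal(K/\QQ)$.
\end{theo}

\subsection{Proof of Theorem \ref{family}}
The element $\jmath$ commutes with $\SO_n\times\{1\}$. We therefore obtain a homomorphism
$\mathbf{r}$ from $G_\QQ$ to $\mathcal{G}_n$, with multiplier $\omega_K$, by setting
\[ \mathbf{r}(\sigma)=(\boldsymbol\rho(\sigma),1)\ \text{ if }\sigma\in G_K,\qquad
\mathbf{r}(\sigma)=(\boldsymbol\rho(\sigma),1)\jmath\ \text{ if }\sigma\notin G_K. \]
Let $\overline r$ be its reduction. The field $K$ ramifies at a prime outside $S$, so it is
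linearly disjoint from the field $M$ in the proof of Theorem \ref{main}. Hence
$\rhob(G_{K(\mu_p)})=\Gamma$, which is absolutely irreducible.

We first check the hypotheses of (1) of Theorem \ref{blggt}. Write
$\rhob=\Ind_L^\QQ\eta$ with $\eta$ quadratic. The field $LK$ is CM. It therefore has an
algebraic Hecke character of weight $0$ whose exponents at the $n$ embeddings above a given
embedding of $K$ are distinct. Let $\theta_0$ be the associated $p$-adic character. If $N$
is divisible enough, $(\theta_0/\theta_0^c)^N$ is residually trivial and crystalline above
$p$. Put
\[ r_0=\Ind_{LK}^K\bigl(\eta\cdot(\theta_0/\theta_0^c)^N\bigr). \]
This representation lifts $\rhob|_{G_K}$, and so is irreducible. It satisfies
$r_0^c\simeq r_0^\vee$, it is crystalline with distinct weights, and it becomes a sum of
characters over $LK$. By cyclic automorphic induction \cite{AC89}, $r_0=r(\pi_0)$ for a
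polarized $\pi_0$ which is unramified above $p$. Moreover, $\rhob|_{G_p}$ is a sum of
unramified characters, so it lifts to a sum of unramified twists of
$\eps^{k_1},\dots,\eps^{k_n}$, for any $k$ as above. All three conclusions of Theorem
\ref{blggt} are thus available.

Let $R$ be the universal ring for the deformations of $\overline r$ subject to the following
conditions. At $\ell\in S\setminus\{p\}$, the local ring $R_\ell$ is the reduced
$p$-torsion free quotient of the lifting ring. It is equidimensional of relative dimension
$n^2$ over $\OO$ \cite[\S1.3]{BLGGT}. At $p$, the local ring $R_p$ classifies the lifts of
Borel type, for the Borel subgroup of $\GL_n$ which contains $B$. The element $g$ is regular
in $\GL_n$, so the proof of Proposition \ref{ordinary} applies. It shows that $R_p$ is
formally smooth of relative dimension $n^2+n(n+1)/2$, and that $R_p/\mathfrak{p}_kR_p$ is
formally smooth over $\OO$. Here $R_p$, and hence $R$, is a $\Lambda$-algebra by means of the
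diagonal characters.

The ring $R_p/\mathfrak{p}_kR_p$ is in particular reduced and $p$-torsion free, and its
points in characteristic $0$ are semistable and ordinary. It follows that
$R/\mathfrak{p}_kR$ is a quotient of the ring in (2) of Theorem \ref{blggt}. By Nakayama's
lemma, $R$ is finite over $\Lambda$.

On the other hand, the multiplier is odd and
$H^0(G_\QQ,\operatorname{ad}\overline r(1))=0$. By \cite[Corollary 2.2.12 and Lemma
2.3.4]{CHT08}, a power series ring in $n^2|S|$ variables over $R$ then has a presentation
\[ \Bigl(\widehat{\bigotimes}_{\ell\in S}R_\ell\Bigr)[\![y_1,\dots,y_a]\!]/(f_1,\dots,f_b)
\quad\text{with}\quad b-a\leq\frac{n(n-1)}2. \]
By Krull's theorem, every irreducible component of $\operatorname{Spec}R$ has dimension at
least $1+n(n+1)/2-n(n-1)/2=n+1$, which is the dimension of $\Lambda$. The quotient of $R$ by
any minimal prime is therefore finite and torsion free over $\Lambda$. By (3) of Theorem
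\ref{blggt}, it is a conjugate self-dual Hida family.

The deformation $\mathbf{r}$ satisfies our local conditions, since its coefficient ring is a
domain of characteristic $0$ and $\boldsymbol\rho$ is of Borel type at $p$. It defines a map
$R\to\OO[\![x_1,\dots,x_\delta]\!]$. The $G_\QQ$-module $\fg=\mathfrak{so}_n$ is a direct
summand of $\operatorname{ad}\overline r$. By (2) of Theorem \ref{main}, the map is therefore
injective on tangent spaces, and so it is surjective. Its kernel is prime, and we take for
$\II$ the quotient of $R$ by a minimal prime contained in this kernel.

Finally, suppose that a classical point $r(\pi)$ of $\II$ is invariant under $\Gal(K/\QQ)$. By
strong multiplicity one, $\pi^c\simeq\pi$. By \cite[Chapter 3, Theorem 4.2]{AC89}, $\pi$ is the
base change of a cuspidal representation $\pi'$ of $\GL_n$ over $\QQ$, which is unique up to
twist by $\omega_K$. It is regular algebraic. It is also essentially self-dual, because
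$r(\pi)^\vee\simeq r(\pi)^c\simeq r(\pi)$. Its Galois representation extends $r(\pi)$, and so
is irreducible. For such a $\pi'$ and odd $n$, Taylor \cite{Tay12} has proved that
$\tr r(\pi')(c)=\pm1$. But the reduction of $r(\pi')$ extends $\rhob|_{G_K}$, so it is $\rhob$
or $\rhob\otimes\omega_K$. This gives $t\equiv\pm1\bmod p$, which is impossible since
$3\leq t\leq n<p-1$. \qed

\end{document}
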